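# A short proof of the mass threshold for dipolar quantum droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Stylianou proved that the untrapped dipolar Gross–Pitaevskii energy with a repulsive term $|u|^p$, $4<p\le 6$, has minimizers above a critical mass and none below it. We give a short, self-contained proof. One dilation identity both locates the critical mass and prevents loss of mass. Beyond basic integration and Hilbert space theory, we use only Plancherel's theorem and the Sobolev and Rellich embeddings. The proof also gives a variational formula for the critical mass and a minimizer at that mass.

## 1. The theorem

Fix $\lambda_1,\lambda_2\in\mathbb R$, $\lambda_3>0$ and $4<p\le6$. Let $K(x)=(x_1^2+x_2^2-2x_3^2)/|x|^5$, understood as a principal value. On $H^1=H^1(\mathbb R^3;\mathbb C)$ consider
$$
E(u)=\int_{\mathbb R^3}\Big(\frac12|\nabla u|^2+\frac{\lambda_1}2|u|^4+\frac{\lambda_2}2(K*|u|^2)|u|^2+\frac{2\lambda_3}p|u|^p\Big)\,dx .
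$$
For $c>0$ put
$$
S(c)=\{u\in H^1:\|u\|_2^2=c\},\qquad \gamma(c)=\inf_{S(c)}E .
$$

By [4, Lemma 2.3], the operator $Tf=\lambda_1f+\lambda_2K*f$ is the Fourier multiplier with symbol
$$
m(\xi)=\lambda_1+\frac{4\pi}3\lambda_2\,\frac{2\xi_3^2-\xi_1^2-\xi_2^2}{|\xi|^2}.
$$
The minimum of this symbol is
$$
m_0=\begin{cases}\lambda_1-\frac{4\pi}3\lambda_2,&\lambda_2\ge0,\\[2pt] \lambda_1+\frac{8\pi}3\lambda_2,&\lambda_2<0.\end{cases}
$$
The proof uses only that $m$ is real, even, continuous away from $0$, and homogeneous of degree $0$. In particular, $T$ is bounded and symmetric on real $L^2$, and it commutes with translations and dilations.

Write
$$
M(u)=\|u\|_2^2,\qquad D(u)=\tfrac12\|\nabla u\|_2^2,\qquad B(u)=\langle T|u|^2,|u|^2\rangle,
$$
$$
W(u)=-\tfrac12B(u)-\tfrac{2\lambda_3}p\|u\|_p^p ,
$$
so that $E=D-W$. By Sobolev's embedding, all these functionals are continuous on $H^1$.

**Theorem.**

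1. *Suppose $m_0\ge0$. Then for every $c>0$ we have $E>0$ on $S(c)$ and $\gamma(c)=0$, so there is no minimizer.*

2. *Suppose $m_0<0$. Then $c_b=\max\{c>0:\gamma(c)=0\}$ exists in $(0,\infty)$, and*
$$
c_b^{-2/3}=\sup_{u\ne0}\frac{W(u)}{M(u)^{2/3}D(u)}.\tag{1}
$$
*For $0<c<c_b$ we have $E>0$ on $S(c)$ and $\gamma(c)=0$, so there is no minimizer. For every $c\ge c_b$, $E$ has a minimizer on $S(c)$.*

Without formula (1) and the case $c=c_b$, this is the main theorem of Luo and Stylianou [12, Theorem 3.3]. Minimizers give standing waves by the Lagrange multiplier rule. The two results of [12] on the Cauchy problem are separate from this theorem and are treated in the appendix.

## 2. Earlier proofs and what is new

**Luo and Stylianou [12]** first prove positivity of the energy for small mass, and strict monotonicity of $\gamma$ where it is negative. They then prove that $\gamma$ is concave, using reflections and the Fourier identities of Lopes and Mariş [11]. Finally they apply Lions' concentration-compactness lemma [10]. They leave open the case $c=c_b$ and a closed characterization of $c_b$.

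**Triay [14]** independently treats $p=5$, for more general kernels and including the critical mass. He extracts two profiles from a minimizing sequence and uses their Euler–Lagrange equations to prove regularity and exponential decay. He then places them far apart in a direction in which the kernel is attractive.

**Ardila [1]**, following Killip, Oh, Pocovnicu and Visan [9], constructs optimizers of a dipolar Gagliardo–Nirenberg–Hölder inequality. For $p=6$ this identifies the critical mass and gives a minimizer there.

**In the local case** $\lambda_2=0$ one can use rearrangements, as in [6], or the general results of Shibata [13] and of Jeanjean and Lu [7]. The argument in [7] is the simplest that I know and the closest to the present one. It compares $\gamma$ at different masses by dilation and proves that $\gamma$ is monotone and continuous. It then uses Lions' vanishing lemma, a splitting lemma, and a two-stage subadditivity argument. It covers neither the dipolar term nor existence at the critical mass.

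The present proof makes three simplifications.

- Since $m$ is homogeneous of degree $0$, the dipolar energy scales like a volume, exactly as the local terms do. So the dilation of [7] applies. This removes the reflections, the kernel identities, the Euler–Lagrange equation and the decay estimates.
- We keep the kinetic term in the dilation inequality (4) and apply that inequality directly to the weak limit and to the remainder. The mass $c$ stays fixed, and strong convergence follows in one line. No monotonicity, continuity, concavity or subadditivity of $\gamma$ is needed, so the argument is shorter even when $\lambda_2=0$.
- We compute $\inf_{S(c)}E/D$ exactly, in (5). This gives all the assertions on the sign of the energy at once, and it supplies the minimizing sequence at $c=c_b$.

To my knowledge, formula (1) and existence at $c_b$ had not been obtained for the dipolar problem in the whole range $4<p\le6$.

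The remaining ingredients are known, and each is proved below in a few lines. The cube estimate comes from Lions [10]. The splitting follows Brezis and Lieb [3], with the dipolar term handled as in [14]. Anisotropic test functions appear in [2, 4], and scale-invariant quotients go back to Weinstein [15].

## 3. Proof of the theorem

Constants $C$ depend only on $\lambda_1,\lambda_2,\lambda_3,p$.

### Step 1. Elementary bounds

If $u\in S(c)$, then $t^{3/2}u(t\,\cdot)\in S(c)$. Its energy is
$$
t^2D(u)+\tfrac12t^3B(u)+\tfrac{2\lambda_3}p\,t^{3p/2-3}\|u\|_p^p ,
$$
which tends to $0$ as $t\downarrow0$. Hence $\gamma(c)\le0$.

By Plancherel, $B(u)\ge m_0\|u\|_4^4$. If $m_0\ge0$, it follows that $E\ge D>0$ on $S(c)$. This proves part 1.

From now on $m_0<0$. We have
$$
W(u)\le\int\Big(\frac{|m_0|}2|u|^2-\frac{2\lambda_3}p|u|^{p-2}\Big)|u|^2\,dx ,
$$
and the bracket is bounded above by a constant because $p>4$. Using also $\|u\|_4^4\le\|u\|_2\|u\|_6^3$ and Sobolev's inequality, we obtain
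$$
W(u)\le CM(u),\qquad W(u)\le \tfrac{|m_0|}2\|u\|_4^4\le CM(u)^{1/2}D(u)^{3/2}.\tag{2}
$$
By the first bound, $E\ge D-Cc$ on $S(c)$. So $\gamma(c)$ is finite, and minimizing sequences are bounded in $H^1$.

Next, $W$ takes a positive value. Choose orthonormal coordinates in which $m(1,0,0)=m_0$. Take $0\ne\varphi\in C_c^\infty$ and set $\varphi_t(x)=t^{1/4}\varphi(tx_1,x_2,x_3)$. With the unitary Fourier transform, dominated convergence gives
$$
B(\varphi_t)=\int m(t\xi_1,\xi_2,\xi_3)\,\big|\widehat{|\varphi|^2}(\xi)\big|^2d\xi\ \longrightarrow\ m_0\|\varphi\|_4^4<0\qquad(t\to\infty).
$$
Fix $t$ with $B(\varphi_t)<0$. Since $p>4$, we have $W(\varepsilon\varphi_t)>0$ for small $\varepsilon>0$.

### Step 2. Dilation and the critical mass

Fix $c>0$. For $v\ne0$ put $\theta=M(v)/c$ and $\tilde v(x)=v(\theta^{1/3}x)$. Since $T$ commutes with dilations,
$$
M(\tilde v)=\theta^{-1}M(v)=c,\qquad W(\tilde v)=\theta^{-1}W(v),\qquad D(\tilde v)=\theta^{-1/3}D(v).\tag{3}
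$$
Thus $E(v)=\theta E(\tilde v)+(1-\theta^{2/3})D(v)$. As $\tilde v\in S(c)$, this gives the key inequality
$$
E(v)\ \ge\ \theta\,\gamma(c)+(1-\theta^{2/3})\,D(v),\qquad \theta=M(v)/c.\tag{4}
$$
It holds trivially for $v=0$ as well.

Let $J=W/(M^{2/3}D)$ on $H^1\setminus\{0\}$. Where $W>0$, the two bounds in (2) give $W=W^{1/3}W^{2/3}\le CM^{2/3}D$. Hence $0<\sup J<\infty$. Define $c_*=(\sup J)^{-3/2}$.

By (3), $J(\tilde v)=J(v)$, so the supremum of $J$ on every sphere $S(c)$ is $c_*^{-2/3}$. On $S(c)$ we have $E/D=1-c^{2/3}J$. Therefore
$$
\inf_{S(c)}\frac ED=1-\Big(\frac c{c_*}\Big)^{2/3}.\tag{5}
$$
Together with $\gamma\le0$, this shows:

- for $c<c_*$, $E>0$ on $S(c)$ and $\gamma(c)=0$;
- for $c=c_*$, $E\ge0$ on $S(c)$ and $\gamma(c)=0$;
- for $c>c_*$, $\gamma(c)<0$.

So $c_b=c_*$, and only the existence of minimizers remains to be proved.

### Step 3. Compactness

**Lemma.** *Let $u_n\in S(c)$ satisfy $E(u_n)\to\gamma(c)$ and $\liminf W(u_n)>0$. Then, after translations, a subsequence converges in $H^1$ to a minimizer on $S(c)$.*

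*Proof.* **A nonzero limit.** The sequence is bounded in $H^1$, and $\liminf\|u_n\|_4>0$ by (2). Tile $\mathbb R^3$ by unit cubes $Q$. Sobolev's inequality on each cube gives
$$
\|u_n\|_4^4=\sum_Q\|u_n\|_{L^4(Q)}^4\le C\,\|u_n\|_{H^1}^2\,\sup_Q\|u_n\|_{L^4(Q)}^2 .
$$
After translating each $u_n$, we may therefore assume that $\liminf\|u_n\|_{L^4(Q_0)}>0$ for a fixed cube $Q_0$. Pass to a subsequence with $u_n\rightharpoonup u$ in $H^1$. By Rellich's theorem, $u\ne0$.

**Splitting.** Put $r_n=u_n-u$. Weak convergence gives
$$
M(u_n)=M(u)+M(r_n)+o(1),\qquad D(u_n)=D(u)+D(r_n)+o(1).
$$
Let $q\in\{2,p/2\}$, so that $2\le q\le3$. The functions $|r_n|^q$ are bounded in $L^2$ by Sobolev and tend to $0$ in $L^1_{\rm loc}$ by Rellich. Hence $|r_n|^q\rightharpoonup0$ in $L^2$. Testing against $|u|^q\in L^2$ gives $\|ur_n\|_q\to0$, and so
$$
|u_n|^2-\big(|u|^2+|r_n|^2\big)=2\operatorname{Re}(\bar u r_n)\longrightarrow0\quad\text{in }L^2\text{ and in }L^{p/2}.
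$$
Consequently
$$
B(u_n)=B(u)+B(r_n)+2\langle T|u|^2,|r_n|^2\rangle+o(1),
$$
$$
\|u_n\|_p^p=\int\big(|u|^2+|r_n|^2\big)^{p/2}dx+o(1)\ \ge\ \|u\|_p^p+\|r_n\|_p^p+o(1).
$$
The cross term in $B$ tends to $0$, because $T|u|^2\in L^2$ and $|r_n|^2\rightharpoonup0$. Altogether,
$$
E(u)+E(r_n)\le\gamma(c)+o(1).\tag{6}
$$

**Conclusion.** Put $\theta=M(u)/c\in(0,1]$ and $\theta_n=M(r_n)/c$, so that $\theta_n\to1-\theta$. Apply (4) to $u$ and to $r_n$, and insert the results in (6). The terms containing $\gamma(c)$ cancel up to $o(1)$, leaving
$$
(1-\theta^{2/3})\,D(u)+(1-\theta_n^{2/3})\,D(r_n)\le o(1).
$$
The first term is nonnegative, and the coefficient of $D(r_n)$ tends to $1-(1-\theta)^{2/3}>0$. Since $D(u)>0$, it follows that $\theta=1$ and $D(r_n)\to0$. Then $M(r_n)\to0$ too, so $u_n\to u$ in $H^1$. Hence $u\in S(c)$ and $E(u)=\gamma(c)$. ∎

### Step 4. Existence

If $c>c_b$, every minimizing sequence satisfies $W(u_n)\ge-E(u_n)\to-\gamma(c)>0$, and the lemma gives a minimizer. This completes the proof of the theorem of Luo and Stylianou.

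If $c=c_b$, use (5) to choose $u_n\in S(c)$ with $W(u_n)/D(u_n)\to1$. The first bound in (2) shows that $D(u_n)$ is bounded, so $E(u_n)\to0=\gamma(c)$. The second shows that $\liminf D(u_n)>0$, so $\liminf W(u_n)>0$. The lemma applies again. ∎

## Appendix. The Cauchy problem

This appendix is not used above. For $4<p<6$, Theorems 3.1 and 3.2 of [12] concern the equation
$$
i\partial_t\psi=-\tfrac12\Delta\psi+g(\psi),\qquad g(u)=(T|u|^2)u+\lambda_3|u|^{p-2}u .
$$
They state that it is globally well posed in $H^1$, with conserved mass and energy and bounded $H^1$ norm, and that small data scatter. Both follow quickly from the bound $W\le CM$, which holds for either sign of $m_0$.

As in [12], we quote Kato's local theory [5, Theorems 4.3.1 and 4.4.6]. Suppose that $g$ is a finite sum of derivatives $g_j$ of $C^1$ functionals on $H^1$, with $g_j(0)=0$ and $\operatorname{Im}(\bar u g_j(u))=0$. Suppose that for some $r=r_j\in[2,6)$,
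$$
\|g_j(u)-g_j(v)\|_{r'}\lesssim\|u-v\|_r,\qquad \|g_j(u)\|_{W^{1,r'}}\lesssim\|u\|_{W^{1,r}},
$$
uniformly on bounded subsets of $H^1$. Then the problem is locally well posed in $H^1$, and mass and energy are conserved. The solution continues as long as its $H^1$ norm stays bounded, and it lies in $L^2_tW^{1,6}_x$ on compact time intervals.

Our two terms satisfy these hypotheses with $r=4$ and $r=p$, by Hölder's inequality and the $L^2$ boundedness of $T$.

**Global well-posedness.** Since $D\le E+CM$, conservation gives
$$
\sup_t\|\psi(t)\|_{H^1}^2\le2E(\psi_0)+CM(\psi_0).
$$
So the solution is global and bounded in $H^1$. The bound tends to $0$ with $\|\psi_0\|_{H^1}$.

**Scattering.** The operator $T$ is also bounded on $L^{3/2}$ [4, Lemma 2.1]. Hölder's inequality therefore gives
$$
\|g(u)\|_{W^{1,6/5}}\le C\big(\|u\|_3^2+\|u\|_{3(p-2)/2}^{p-2}\big)\|u\|_{W^{1,6}} .
$$
Since $3<3(p-2)/2<6$, for small data the bracket is small along the solution, uniformly in time. On any compact interval $I\ni0$, the endpoint Strichartz estimate [8] yields
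$$
\|\psi\|_{L^2_IW^{1,6}}\le C\|\psi_0\|_{H^1}+C\|g(\psi)\|_{L^2_IW^{1,6/5}}\le C\|\psi_0\|_{H^1}+\tfrac12\|\psi\|_{L^2_IW^{1,6}} .
$$
Hence $g(\psi)\in L^2(\mathbb R;W^{1,6/5})$. By the dual Strichartz estimate,
$$
e^{-it\Delta/2}\psi(t)=\psi_0-i\int_0^te^{-is\Delta/2}g(\psi(s))\,ds
$$
converges in $H^1$ as $t\to\pm\infty$. This is the scattering statement. ∎
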